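\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\NR}{\mathsf{NoRed}}
\newcommand{\NB}{\mathsf{NoBlue}}

\title{The Space Needed to Two-color a Random Hypergraph\\ in the Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$ in the exponent, the memory that a streaming algorithm needs in order to two-color a random $n$-uniform hypergraph on $v\ge n^2$ vertices. Let $\alpha$ be the expected number of monochromatic hyperedges through a vertex under a fixed balanced coloring. Proper colorings exist until $\alpha$ reaches about $n\ln 2$. For $\ln^4 v\le\alpha\le(1-\eps)n\ln 2$ we prove the following.
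\begin{itemize}
\item A randomized algorithm with $r$ passes and $s$ bits of memory almost never finds a proper coloring if $rs\le e^{(1-\eps)\alpha}$. No restriction is placed on its running time.
\item A deterministic algorithm with one pass and $e^{(1+\eps)\alpha}$ bits almost always finds one.
\end{itemize}
In particular, polynomial space and polynomially many passes do not suffice for two-colorable hypergraphs with $n\ln^5 n\cdot 2^n$ hyperedges. Erd\H{o}s and Lov\'asz conjectured that Property B first fails at about $n2^n$ hyperedges, while the smallest known examples have order $n^22^n$. Our result shows that efficient streaming algorithms do stop at the conjectured point, up to a polylogarithmic factor. The same tradeoff holds for random $n$-SAT.
\end{abstract}

\section{Introduction}

A hypergraph $H=(V,E)$ is \emph{$n$-uniform} if all its hyperedges have $n$ vertices. A red--blue coloring of $V$ is \emph{proper} if both colors occur in every hyperedge, and $H$ has \emph{Property B} if such a coloring exists. Write $q^\star(n)$ for the least number of hyperedges in an $n$-uniform hypergraph without Property B. This number is exponential in $n$, although the hypergraphs of interest have only about $n^2$ vertices. The input is therefore far longer than the output, and it is natural to ask whether a coloring can be found without storing it.

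Radhakrishnan, Shannigrahi and Venkat~\cite{RSV} studied this question in the streaming model~\cite{AMS}, where the hyperedges are read in sequence by an algorithm with little memory. They showed that a deterministic one-pass algorithm needs $\Omega(q/n)$ bits for $q<q^\star(n)$ hyperedges on $n^2$ vertices. They also showed that randomness removes this obstacle: $O(|V|\log|V|)$ bits and one pass are enough for $q\le\frac1{10}\sqrt{n/\ln n}\,2^n$, which is the order of the best published lower bound on $q^\star(n)$.

This leaves open how far randomized algorithms can go. Random hypergraphs on $n^2$ vertices remain two-colorable up to order $n^22^n$ hyperedges, and nothing in~\cite{RSV} rules out a polynomial-space algorithm for that whole range. We show that polynomial space fails soon after $n2^n$ hyperedges, even with polynomially many passes. Beyond that point we find the exact exponential rate at which the required memory grows.

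\subsection{Prior work}

Erd\H{o}s~\cite{E63,E64} proved $2^{n-1}\le q^\star(n)=O(n^22^n)$, the upper bound by taking a random hypergraph on order $n^2$ vertices. After work of Beck~\cite{Beck}, Radhakrishnan and Srinivasan~\cite{RS} proved $q^\star(n)=\Omega(\sqrt{n/\ln n}\,2^n)$; see also~\cite{CK}. Erd\H{o}s and Lov\'asz~\cite{EL} conjectured that the true order is $n2^n$.

For random instances with $n$ large and fixed, solutions exist up to $\alpha\approx n\ln2$~\cite{AM}, in the notation of the abstract. The solution space shatters at $\alpha\approx\ln n$~\cite{AC}, and this is how far the best polynomial-time algorithm for random $n$-SAT reaches~\cite{CO}. Hardness above this point, up to constant or logarithmic factors, has been proved for classes of algorithms that are stable under perturbations of the input, such as sequential local algorithms~\cite{GS} and low-degree polynomials~\cite{BH}. We take $n$ to be growing, and we assume nothing about the algorithm except its memory and number of passes.

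Streaming lower bounds for constraint satisfaction have mostly concerned worst-case decision~\cite{Vu,SV} or approximation of the optimum~\cite{FMW}. In our problem the input is almost always satisfiable, and the difficulty lies in finding a solution. Streaming coloring of hypergraphs of fixed uniformity with many colors is studied in~\cite{CPSS}.

\section{Our results}

Let $v$ be even, and let $H(v,q,n)$ be a stream of $q$ independent uniformly random $n$-subsets of $V=[v]$. Put
\[
 p=\frac{2\binom{v/2}{n}}{\binom vn},\qquad K=qp,\qquad \alpha=\frac{nK}{v}.
\]
Thus $K$ is the expected number of monochromatic hyperedges under a fixed balanced coloring. If $\alpha\ge(1+\eps)n\ln2$, a first moment computation shows that with high probability there is no proper coloring. In the statements below $\eps\in(0,1)$ is fixed, $n\to\infty$, and $v\ge n^2$.

\subsection{Two-coloring}

\begin{theorem}\label{thm:lower}
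Suppose $\ln^4v\le\alpha\le n\ln2$. A randomized $r$-pass algorithm with $s$ bits of memory, where $rs\le e^{(1-\eps)\alpha}$, outputs a proper coloring of $H(v,q,n)$ with probability $O(1/v)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Suppose $\alpha/\ln v\to\infty$ and $\alpha\le(1-\eps)n\ln2$. There is a deterministic one-pass algorithm with at most $e^{(1+\eps)\alpha}$ bits of memory that outputs a proper coloring of $H(v,q,n)$ with probability $1-o(1)$.
\end{theorem}

The lower bound holds for hyperedges in random order, and the algorithm works for every order of the random hyperedges. So the order of arrival, the use of randomness, and the use of $e^{o(\alpha)}$ passes all have no effect on the exponent.

\begin{cor}\label{cor:worst}
Let $v\in\{n^2,n^2+1\}$ be even, let $n\ln^5n\le k\le n^2/2$, and let $n$ be large. Suppose that a randomized $r$-pass algorithm with $s$ bits properly colors, with probability at least $3/4$, each two-colorable $n$-uniform hypergraph with $v$ vertices and $k2^n$ hyperedges. Then $rs\ge e^{k/n}$.
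\end{cor}

\begin{proof}
Here $p=(e^{-1/2}+o(1))2^{1-n}$, so $\alpha=(2e^{-1/2}+o(1))k/n$, and $2e^{-1/2}>1.2$. Both theorems apply with $\eps=0.1$. The hyperedges of $H(v,k2^n,n)$ are distinct with high probability, because $q^2=o(\binom vn)$. The hypergraph is two-colorable with high probability by Theorem~\ref{thm:upper}. Now apply Theorem~\ref{thm:lower}.
\end{proof}

Thus, if the Erd\H{o}s--Lov\'asz conjecture is false by a factor $n^{c}$, no streaming algorithm with $\exp(o(n^{c}))$ space and polynomially many passes can find the colorings that witness this. We do not improve the bounds on $q^\star(n)$ itself.

\subsection{Satisfiability}

Let $F(v,q,n)$ consist of $q$ independent uniformly random clauses, each on $n$ distinct variables out of $v$. For this model put $p=2^{-n}$, and again $K=qp$ and $\alpha=nK/v$.

\begin{theorem}\label{thm:sat}
Suppose $\alpha/\ln v\to\infty$ and $\alpha\le(1-\eps)n\ln2$. A randomized $r$-pass algorithm with $s$ bits and $rs\le e^{(1-\eps)\alpha}$ finds a satisfying assignment of $F(v,q,n)$ with probability $O(1/v)$. A deterministic one-pass algorithm with $e^{(1+\eps)\alpha}$ bits finds one with probability $1-o(1)$.
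\end{theorem}

When $v=\poly(n)$, superpolynomial space is therefore necessary as soon as $q/v=\omega(2^n\ln n/n)$. This is the order of the conjectured algorithmic threshold for random $n$-SAT.

\paragraph{Ideas of the proof.}
We cut the stream into blocks so short that each one rarely contains a monochromatic hyperedge. An algorithm that has stored $rs$ bits about a block can be informed about a coloring only if a constant fraction of that coloring's monochromatic sets lie in one small family. An entropy argument shows that only about $\exp(\frac vn\ln(rs))$ colorings are of this kind. At the moment the algorithm first becomes informed about a coloring, it has learned about only one block, so the coloring is still proper with probability only about $e^{-K}$. The two quantities balance when $\ln(rs)=\alpha$. For two-coloring there is a complication: the algorithm may learn about the red hyperedges long before the blue ones. We handle it with a bound on how many colorings without red hyperedges can lie close to one product distribution.

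Shadows of colorings, and the use of many players, come from~\cite{RSV}. The plan of counting candidates at the moment they first become dangerous is due to Yamakawa and Zhandry~\cite{YZ} for query algorithms, and to G\"o\"os, Gur, Jain and Li~\cite{GGJL} for two-party communication. They use list-recoverable codes where we use entropy. Lemma~\ref{lem:static} is a first moment bound on tuples of solutions, in the spirit of~\cite{RV,GS,BH}. Our algorithm is a form of palette sparsification~\cite{ACK}, analyzed by the second moment method as in~\cite{FW,AM}.

\paragraph{Organisation of the rest of the paper.}
Section~\ref{sec:notation} fixes notation. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:sat} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:sat} respectively.

\section{Notation}\label{sec:notation}

An algorithm with $s$ bits has at most $2^s$ memory states at each point of each pass, and its output is a function of its final state. For the lower bounds, its transitions may be arbitrary functions and its random bits are free.

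We assume that $n$ is large in terms of $\eps$, and implied constants may depend on $\eps$. Logarithms and entropies are natural, and $h(z)=z\ln\frac1z+(1-z)\ln\frac1{1-z}$. Our hypotheses always give
\[
 \ln v=o(\alpha),\qquad \alpha<n,\qquad n\alpha\le K<v,\qquad 2^{n-1}\le q\le 3v2^n.
\]

Let $\mu$ be the uniform measure on $n$-subsets of $V$. A coloring $\chi$ has red class $R(\chi)$ and blue class $B(\chi)$. Its \emph{red shadow} $\Delta_R(\chi)$ is the family of $n$-subsets of $R(\chi)$. Put $p_R(\chi)=\mu(\Delta_R(\chi))$ and $K_R(\chi)=qp_R(\chi)$. Define $\Delta_B,p_B,K_B$ likewise, and let $\Delta=\Delta_R\cup\Delta_B$. We call $\chi$ \emph{red-free} if no hyperedge of the stream lies in $\Delta_R(\chi)$.

Call $\chi$ \emph{plausible} if $K_R+K_B\le v$. The probability that some implausible coloring is proper is at most $2^ve^{-v}$. Every plausible coloring satisfies
\begin{equation}\label{eq:plausible}
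 |R|=(\tfrac12+o(1))v,\qquad K_R+K_B\ge K,\qquad K_RK_B\ge K^2/5,\qquad 1\le K_R,K_B\le v.
\end{equation}
To see this, let the larger class have $v/2+b$ vertices. Then $\frac K2(1+2b/v)^n\le v$, so $b=O(v\ln n/n)$. The second assertion is the convexity of $\rho\mapsto\binom\rho n$. The third follows from $K_RK_B=\frac{K^2}4\prod_{i<n}\bigl(1-b^2/(v/2-i)^2\bigr)$, and it implies the fourth.

\section{The lower bound}\label{sec:lower}

Put $\delta=\eps/10$. By fixing the random bits we may assume that the algorithm is deterministic.

\subsection{Blocks and transcripts}

Split the stream into $M=v^2$ consecutive blocks of nearly equal length. For a block of length $m$, a plausible coloring and $c\in\{R,B\}$, we have
\begin{equation}\label{eq:block}
 m\le 2q/M,\qquad \frac1{2v^2}\le mp_c\le\frac2v .
\end{equation}
One unit of time is the reading of one block, so the algorithm runs for $rM$ units. Let $\Sigma_t$ be the list of memory states at the ends of the first $t$ units. The inputs consistent with $\Sigma_t$ form a product $A_1(t)\times\dots\times A_M(t)$, where $A_i(t)$ is the set of contents of block $i$ that cause the recorded transitions. Given $\Sigma_t$, the blocks are therefore independent and uniform on these sets. The sets decrease with $t$, and at most one of them changes in each unit of time.

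Let $\Lambda=rs+3\ln v$. Call time $t$ \emph{typical} if every $A_i(t)$ has probability at least $e^{-\Lambda}$. Once all blocks except the $i$th are fixed, the transcript is determined by the $r$ states in which the algorithm leaves block $i$. So the possible sets $A_i(rM)$ partition the contents of that block into at most $2^{rs}$ classes. The class that occurs has probability less than $e^{-\Lambda}$ with probability at most $v^{-3}$. Hence
\begin{equation}\label{eq:typical}
 \Pr[\text{some time is not typical}]\le 1/v.
\end{equation}

For a given block and coloring $\chi$, let $\NR$ and $\NB$ be the events that the block has no hyperedge in $\Delta_R(\chi)$ and in $\Delta_B(\chi)$ respectively.

\begin{definition}
A set $A$ of contents of a block of length $m$ is \emph{blue-informed} about a plausible coloring $\chi$ if
\[
 \Pr[\NR\mid A]\ge\tfrac12\qquad\text{and}\qquad \Pr[\NB\mid \NR,A]>1-(1-\delta)mp_B(\chi).
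\]
\emph{Red-informed} is defined symmetrically. Block $i$ is informed at time $t$ if $A_i(t)$ is.
\end{definition}

No block is informed at time $0$, since then $\Pr[\NB\mid\NR]\le(1-p_B)^m$ and $mp_B=o(1)$. All the lemmas below remain true with the colors exchanged.

\begin{lemma}\label{lem:fresh}
If at most one block is blue-informed about a plausible $\chi$ at time $t$, then
\[
 \Pr[\chi\text{ is proper}\mid\Sigma_t]\le e^{-(1-2\delta)K_B(\chi)}\Pr[\chi\text{ is red-free}\mid\Sigma_t]+4^{-v}.
\]
\end{lemma}

\begin{proof}
The left side equals $\prod_i\Pr[\NR\mid A_i(t)]\Pr[\NB\mid\NR,A_i(t)]$. If $2v$ or more blocks have $\Pr[\NR\mid A_i(t)]<1/2$, this is at most $4^{-v}$. Otherwise all but $2v$ blocks have $\Pr[\NB\mid\NR,A_i(t)]\le e^{-(1-\delta)m_ip_B}$, where $m_i$ is the length of block $i$. By~\eqref{eq:block}, these blocks contain at least $(1-4/v)q$ hyperedges.
\end{proof}

Say that a family $\cK$ of $n$-sets \emph{blue-covers} $\chi$ if $\mu(\cK\cap\Delta_B(\chi))\ge\frac\delta4p_B(\chi)$, and similarly for red.

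\begin{lemma}\label{lem:cover}
Let $A$ be a set of contents of a block with $\Pr[A]\ge e^{-\Lambda}$. There is a family $\cK$ with $\mu(\cK)\le\Lambda v^4/q$ that blue-covers every plausible coloring about which $A$ is blue-informed.
\end{lemma}

\begin{proof}
Choose plausible colorings $\chi_1,\dots,\chi_J$ greedily, for as long as possible, so that $A$ is blue-informed about each $\chi_j$ and the set
\[
 N_j=\Delta_B(\chi_j)\setminus\bigcup_{l<j}\Delta(\chi_l)
\]
has measure greater than $(1-\delta/4)p_B(\chi_j)$. Then $\cK=\bigcup_j\Delta(\chi_j)$ has the covering property and $\mu(\cK)\le Jv/q$. It remains to prove $J\le\Lambda v^3$.

Let $m$ be the length of the block, and consider instead a block whose length is Poisson with mean $m$. Its length equals $m$ with probability at least $1/(3\sqrt m)\ge e^{-n}$. So in the new model $\Pr[A]\ge e^{-\Lambda-n}$, and the distribution conditional on $A$ is unchanged. Moreover, the numbers of hyperedges in disjoint families are now independent.

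Let $X_j$ indicate that the block has no hyperedge in $\Delta_R(\chi_j)$, and let $Y_j$ indicate that it has one in $N_j$. By~\eqref{eq:block},
\[
 \lambda_j:=\E Y_j=1-e^{-m\mu(N_j)}\ge(1-\delta/3)mp_B(\chi_j).
\]
The family $N_j$ is disjoint from $\Delta_R(\chi_j)$ and from all earlier shadows. Hence $Y_j$ is independent of $(X_1,\dots,X_j,Y_1,\dots,Y_{j-1})$. With $\theta=\delta/3$ we have $\E e^{-\theta Y_j}\le e^{-\theta(1-\theta/2)\lambda_j}$, and therefore
\[
 \E e^{Z}\le1,\qquad\text{where }Z=\theta\sum_jX_j\bigl((1-\theta/2)\lambda_j-Y_j\bigr).
\]
Jensen's inequality gives $\E[Z\mid A]\le\ln\E[e^Z\mid A]\le\Lambda+n$.

On the other hand, $A$ is blue-informed about $\chi_j$. So $\Pr[X_j=1\mid A]\ge1/2$ and $\E[Y_j\mid X_j=1,A]<(1-\delta)mp_B(\chi_j)$, whereas $(1-\theta/2)\lambda_j\ge(1-\delta/2)mp_B(\chi_j)$. Each $j$ thus contributes at least $\theta\cdot\frac\delta4\cdot\frac1{2v^2}$ to $\E[Z\mid A]$. It follows that $J\le24v^2(\Lambda+n)/\delta^2\le\Lambda v^3$.
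\end{proof}

At a typical time $t$, let $\cK_t$ be the union of these families over all blocks and both colors. It is determined by $\Sigma_t$. If some block is informed about $\chi$ in a color at time $t$, then $\cK_t$ covers $\chi$ in that color. Also
\begin{equation}\label{eq:Q}
 \mu(\cK_t)\le Q/q,\qquad\text{where }Q=2\Lambda v^6\text{ and }\ln Q\le(1-\eps)\alpha+O(\ln v).
\end{equation}
By~\eqref{eq:plausible}, $\cK_t$ is at most $Q$ times as large as the red or blue shadow of any plausible coloring.

\subsection{A small family covers few colorings}

\begin{lemma}\label{lem:entropy}
Let $R$ be a random $\rho$-element subset of a set $U$, where $\rho\ge n^2/3$ and $|U|\le3\rho$. Let $\cK$ be a family of at most $Q\binom\rho n$ subsets of $U$ of size $n$, which always contains at least a $\delta/4$ fraction of the $n$-subsets of $R$.

Given $R$, let $a=(a_1,\dots,a_n)$ be a uniformly random ordering of a uniformly random member of $\cK$ contained in $R$. Let $b=(b_1,\dots,b_n)$ be any sequence, possibly constant, that is independent of $a$ given $R$. Let $j\in[n]$ be uniform and independent of everything else, and put
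\[
 W=(j,a_{<j},b_{<j}),\qquad \pi_u=\Pr[u\in R\mid W].
\]
Then
\[
 \E\sum_{u\in U}\pi_u\ln\frac1{\pi_u}\le\frac\rho n\Bigl(\frac{\ln Q}{1-\delta}+O(\ln n)\Bigr).
\]
For $Q$ as in~\eqref{eq:Q}, the right side is at most $(1-0.8\eps)\alpha\rho/n$.
\end{lemma}

\begin{proof}
We have $H(a)\le n\ln\rho+\ln Q$. Since $\rho(\rho-1)\cdots(\rho-n+1)\ge e^{-3}\rho^n$, we also have $H(a\mid R)\ge n\ln\rho-c_0$, where $c_0=3+\ln(4/\delta)$. The chain rule gives $H(a_j\mid W)\le H(a)/n$. Together with the conditional independence of $a$ and $b$, it also gives $H(a_j\mid R,W)=H(a\mid R)/n$. Hence
\begin{equation}\label{eq:two}
 I(R;a_j\mid W)\le\frac{\ln Q+c_0}n,\qquad \ln\rho-H(a_j\mid R,W)\le\frac{c_0}n.
\end{equation}

Let $Y_u=\rho\Pr[a_j=u\mid R,W]$, which vanishes for $u\notin R$. Let $y_u=\E[Y_u\mid W,u\in R]$, so that $\E[Y_u\mid W]=\pi_uy_u$. Let $\phi(y)=y\ln y-y+1\ge0$. By Jensen's inequality, and because $\sum_{u\in R}Y_u=\rho$,
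\begin{align*}
 \rho\,I(R;a_j\mid W)&=\E\sum_uY_u\ln\frac{Y_u}{\pi_uy_u}\ \ge\ \E\sum_u\pi_uy_u\ln\frac1{\pi_u},\\
 \rho\bigl(\ln\rho-H(a_j\mid R,W)\bigr)&=\E\sum_{u\in R}\phi(Y_u)\ \ge\ \E\sum_u\pi_u\phi(y_u).
\end{align*}
If $y_u<1-\delta$, then $\phi(y_u)\ge\delta^2/2$. Also $z\ln\frac1z\le z\ln n+\frac1n$ for all $z\in[0,1]$. Considering the cases $y_u\ge1-\delta$ and $y_u<1-\delta$ separately, we obtain
\[
 \pi_u\ln\frac1{\pi_u}\le\frac{\pi_uy_u}{1-\delta}\ln\frac1{\pi_u}+\frac{2\ln n}{\delta^2}\pi_u\phi(y_u)+\frac1n.
\]
Sum over $u$, take expectations and use~\eqref{eq:two}. The last assertion follows from $(1-\eps)/(1-\delta)\le1-0.9\eps$ and $\ln v=o(\alpha)$.
\end{proof}

Put $S=(1-\eps/2)K$. Consider the product distributions $\nu$ on colorings in which each vertex is red with a probability in $\{0,\frac1{v+1},\dots,\frac v{v+1}\}$. For each such $\nu$, call the set $\{\chi:\nu(\chi)\ge e^{-S}\}$ a \emph{container}. There are at most $(v+1)^v$ containers, and each has at most $e^S$ elements.

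\begin{lemma}\label{lem:count}
Let $\mu(\cK)\le Q/q$, and let $\cY$ be a nonempty set of plausible colorings, each with exactly $\rho$ red vertices.
\begin{enumerate}
\item[(a)] If $\cK$ red-covers every member of $\cY$, then $|\cY|\le e^{K\ln n}$.
\item[(b)] If $\cK$ both red-covers and blue-covers every member of $\cY$, then some container includes at least $v^{-2n}|\cY|$ members of $\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be uniform on $\cY$.

(a) Apply Lemma~\ref{lem:entropy} to $R(\chi)$ with $b$ constant. We use the inequality
\[
 h(z)\le(2\ln n+1)\,z\ln\tfrac1z+\tfrac1n.
\]
For $z\le1/2$ it follows from $(1-z)\ln\frac1{1-z}\le z$. For $z\ge1/2$ it follows from $(1-z)\ln\frac1{1-z}\le(1-z)\ln n+\frac1n$ and $1-z\le2z\ln\frac1z$. Since $\alpha\rho/n=(\frac12+o(1))K$,
\[
 \ln|\cY|\le H(W)+\E\sum_uh(\pi_u)\le2n\ln v+(2\ln n+1)(1-0.8\eps)\frac{\alpha\rho}n+\frac vn\le K\ln n.
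\]

(b) Given $\chi$, sample $a$ from $R(\chi)$ and, independently, $b$ from $B(\chi)$, each in the manner of Lemma~\ref{lem:entropy}. The lemma applies to both color classes with the same $W$. Adding the two bounds gives
\[
 \E\sum_uh(\pi_u)\le(1-0.8\eps)K\le S-2.
\]
Let $\nu_W$ be the product distribution with red probabilities $\pi_u$. The left side above equals $\E\ln(1/\nu_W(\chi))$. By Markov's inequality, $\nu_W(\chi)\ge e^{-(S-1)}$ with probability at least $1/(S-1)\ge1/v$. Replacing each $\pi_u$ by $\lceil v\pi_u\rceil/(v+1)$ multiplies the probability of any coloring by at least $(v/(v+1))^v\ge1/e$. So with probability at least $1/v$, the coloring $\chi$ lies in a container determined by $W$. Finally, $W$ takes at most $nv^{2n-2}$ values.
\end{proof}

\subsection{Red-free colorings in a container}

The next lemma is a property of the random input and does not involve the algorithm. Note that $K_R$ and $K_B$ depend only on the number $\rho$ of red vertices.

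\begin{lemma}\label{lem:static}
With probability at least $1-4^{-v}$, the following holds for every container and every $\rho$. The number of plausible red-free colorings in the container with $\rho$ red vertices is at most
\[
 \exp\Bigl(\max\{S-K_R,0\}+O\Bigl(\frac{v\ln^2v}n\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Call two colorings with $\rho$ red vertices \emph{far} if their red classes share at most $(1-3\ln n/n)\rho$ vertices. Colorings that are not far differ on at most $6v\ln n/n$ vertices. So each coloring is far from all but $\beta=\exp(O(v\ln^2n/n))$ colorings.

The red shadows of two far colorings intersect in measure at most $n^{-3}p_R$. The red shadows of $n$ pairwise far colorings therefore have a union of measure at least $(n-1/n)p_R$. All $n$ of them are red-free with probability at most $e^{-nK_R+v}$, since $K_R\le v$.

The expected number of ordered $n$-tuples of pairwise far red-free colorings in a given container is thus at most $e^{n(S-K_R)+v}$. By Markov's inequality and a union bound, with probability at least $1-4^{-v}$ the actual number is at most $v^{3v}e^{n(S-K_R)+v}$ for every container and every $\rho$.

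If a container has $Z\ge2n\beta$ of the colorings being counted, greedy selection gives at least $(Z/2)^n$ such tuples. Hence
\[
 Z\le 2n\beta+2\exp\bigl(S-K_R+v/n+3v\ln v/n\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Call a plausible coloring \emph{lopsided} if $\max\{K_R,K_B\}\ge2K\ln n$, and \emph{moderate} otherwise. By~\eqref{eq:plausible}, a moderate coloring has $K_R,K_B\ge K/(10\ln n)$.

For lopsided $\chi$, let $t(\chi)$ be the first time at which some block is informed about $\chi$ in its majority color. For moderate $\chi$, let $t(\chi)$ be the first time at which some block is red-informed and some block is blue-informed about $\chi$. Put $t(\chi)=\infty$ if there is no such time. The event $t(\chi)=t$ is determined by $\Sigma_t$.

Let $\chi^*$ be the output, which is determined by $\Sigma_{rM}$. Suppose that $\chi^*$ is plausible and $t(\chi^*)=\infty$. Then there is a color $c$ with $K_c(\chi^*)\ge K/(10\ln n)$ in which no block is informed about $\chi^*$ at the final time. By Lemma~\ref{lem:fresh}, $\chi^*$ is proper with conditional probability at most $e^{-K/(20\ln n)}+4^{-v}$. In view of~\eqref{eq:typical} and the bound for implausible colorings, the success probability is at most
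\begin{equation}\label{eq:main}
 O(1/v)+\sum_{t=1}^{rM}\E\Bigl[\mathbf 1\{t\text{ is typical}\}\sum_{\chi:\,t(\chi)=t}\Pr[\chi\text{ is proper}\mid\Sigma_t]\Bigr].
\end{equation}
Fix $t$. The additive terms $4^{-v}$ from Lemma~\ref{lem:fresh} contribute at most $2^{-v}$ to the inner sum, and we omit them below.

\paragraph{Lopsided colorings.}
If $t(\chi)=t$, then exactly one block is informed about $\chi$ in its majority color, because only one block changed at time $t$. By Lemma~\ref{lem:fresh}, $\chi$ is proper with conditional probability at most $e^{-1.6K\ln n}$. Also $\cK_t$ covers $\chi$ in that color. By Lemma~\ref{lem:count}(a), there are at most $2(v+1)e^{K\ln n}$ such colorings. They contribute at most $e^{-K}$.

\paragraph{Moderate colorings.}
If $t(\chi)=t$, then $\cK_t$ covers $\chi$ in both colors. At time $t-1$ there was a color in which no block was informed about $\chi$, so at time $t$ at most one block is informed in that color. By symmetry it is enough to treat the case where this color is blue.

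Fix the number $\rho$ of red vertices. At a typical time, let $Z$ be the number of plausible red-free colorings with $\rho$ red vertices that $\cK_t$ covers in both colors; at an atypical time let $Z=0$. By Lemma~\ref{lem:fresh}, the contribution to the expectation in~\eqref{eq:main} is at most $e^{-(1-2\delta)K_B}\,\E Z$.

Apply Lemma~\ref{lem:count}(b) to the colorings counted by $Z$, and then Lemma~\ref{lem:static}. Since $Z\le2^v$ always, and $n\le v/n$,
\[
 \E Z\le\exp\Bigl(\max\{S-K_R,0\}+O\Bigl(\frac{v\ln^2v}n\Bigr)\Bigr)+2^{-v}.
\]
The error term is $O(K\ln^2v/\alpha)=o(K/\ln n)$, because $\alpha\ge\ln^4v$. If $S\ge K_R$, then
\[
 S-K_R-(1-2\delta)K_B\le S-(1-2\delta)K=-0.3\eps K.
\]
If $S<K_R$, we use $-(1-2\delta)K_B\le-0.08K/\ln n$. In both cases the contribution is at most $e^{-K/(20\ln n)}+2^{-v}$.

\medskip
Summing over $\rho$, both colors and all $t$, the sum in~\eqref{eq:main} is
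\[
 O\bigl(e^\alpha v^3\bigr)\bigl(e^{-K/(20\ln n)}+2^{-v}\bigr).
\]
This is $o(1/v)$, since $K\ge n\alpha$ and $\ln^4v\le\alpha\le\sqrt v$. \qed

\section{A one-pass algorithm}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. The algorithm colors most vertices in advance and leaves just enough freedom for a proper coloring to exist.

Put $\eta=\eps/4$. Fix $T\subseteq V$ whose size $w$ is the least even integer with $w\ln2\ge(1+\eta)K$. The upper bound on $\alpha$ ensures $w<v$. Put $\tau=w/v$ and $\ell=(1+\eta)\tau n$. Call a hyperedge $e$ \emph{narrow} if $|e\cap T|\le\ell$, and \emph{wide} otherwise.

\begin{enumerate}
\item Color half of $V\setminus T$ red and half blue. A \emph{candidate} is an extension of this coloring that makes exactly half of $T$ red.
\item During the pass, store each narrow hyperedge $e$ for which $e\setminus T$ is monochromatic. Declare failure if more than $e^4vK2^\ell$ hyperedges must be stored.
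\item Output the lexicographically first candidate that is proper on the stored hyperedges. Declare failure if there is none.
\end{enumerate}

The memory used is $\poly(v)2^\ell=\poly(v)e^{(1+\eta)^2\alpha}\le e^{(1+\eps)\alpha}$. Step 3 takes time exponential in $w$. The theorem follows from the next three lemmas.

\begin{lemma}\label{lem:space}
Step 2 fails with probability at most $1/v$.
\end{lemma}

\begin{proof}
For $j\le\ell$ we have $j^2/w\le4\tau\le4$ and $j\le w/4$. Hence
\[
 \binom wj\Big/\binom{w/2}j=2^j\prod_{i<j}\Bigl(1+\frac i{w-2i}\Bigr)\le e^42^\ell.
\]
A random hyperedge is therefore stored with probability at most
\[
 \frac2{\binom vn}\sum_{j\le\ell}\binom wj\binom{(v-w)/2}{n-j}\le e^42^\ell\frac2{\binom vn}\sum_j\binom{w/2}j\binom{(v-w)/2}{n-j}=e^42^\ell p.
\]
Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:exists}
With probability $1-o(1)$, some candidate is proper on the whole stream.
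\end{lemma}

\begin{proof}
Let $Z$ count the proper candidates. Each candidate is balanced, so it is proper with probability $(1-p)^q$. If two candidates differ on $D=dv$ vertices, a random hyperedge is monochromatic under both with probability
\[
 2\Bigl[\binom{(v-D)/2}n+\binom{D/2}n\Bigr]\Big/\binom vn\le p\,\psi(d),\qquad \psi(d)=(1-d)^n+d^n.
\]
It follows that
\[
 \frac{\E Z^2}{(\E Z)^2}\le\E\exp\bigl(K'\psi(D/v)\bigr),\qquad K'=\frac K{(1-p)^2}=K+o(1),
\]
where $D$ is now the distance between two independent uniform candidates.

Put $D_0=2v\ln v/n$, which is $o(w)$ because $\ln v=o(\alpha)$. If $D_0\le D\le v-D_0$, then $\psi\le2v^{-2}$, and the exponential is $1+o(1)$. Otherwise $D<D_0$ or $w-D<D_0$. This event has probability at most
\[
 2\sum_{j<D_0}\binom wj\Big/\binom w{w/2}=2^{-w+o(w)}\le e^{-(1+\eta-o(1))K},
\]
and on it the exponential is at most $e^{K'}$. So $\E Z^2=(1+o(1))(\E Z)^2$, and Chebyshev's inequality completes the proof.
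\end{proof}

\begin{lemma}\label{lem:wide}
The probability that the algorithm outputs an improper coloring is $o(1)$.
\end{lemma}

\begin{proof}
The output is proper on all narrow hyperedges, stored or not. Condition on the positions and values of the narrow hyperedges. This fixes the output, and the wide hyperedges remain independent and uniform among wide sets.

Under any candidate, a uniformly random monochromatic $n$-set meets $T$ in a hypergeometric number of vertices, whose distribution does not depend on the candidate and has mean $\tau n\ge\alpha$. This number exceeds $\ell$ with probability at most $e^{-\eta^2\alpha/3}$. After averaging over the conditioning, the expected number of monochromatic wide hyperedges is at most $Ke^{-\eta^2\alpha/3}=o(1)$.
\end{proof}

\section{Random $n$-SAT}\label{sec:sat}

We prove Theorem~\ref{thm:sat}. The argument is simpler than for two-coloring, because there is only one color to consider. Let $U$ be the set of $2v$ literals, and identify an assignment with its set $R$ of $v$ false literals. Its shadow is the family of the $\binom vn$ clauses contained in $R$. This family has measure $p$ under the uniform distribution on clauses.

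\paragraph{Lower bound.}
Use the blocks, transcripts and typical times of Section~\ref{sec:lower}. Call a set $A$ of contents of a block of length $m$ \emph{informed} about an assignment if, given $A$, the assignment satisfies the block with probability greater than $1-(1-\delta)mp$. The proof of Lemma~\ref{lem:cover} applies with every $X_j$ equal to $1$. So at each typical time there is a family $\cK_t$ of at most $Q\binom vn$ clauses that contains a $\delta/4$ fraction of the shadow of each assignment about which some block is informed.

Take $R$ uniform among these assignments, and apply Lemma~\ref{lem:entropy} with $\rho=v$ and $b$ constant. The two literals of a variable have probabilities $\pi_u$ and $1-\pi_u$. Hence the sum bounded in that lemma is the sum of the entropies of the variables given $W$. The number of these assignments is therefore at most
\[
 \exp\bigl(2n\ln v+(1-0.8\eps)K\bigr)\le e^{(1-\eps/2)K}.
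\]
If at most one block is informed about an assignment, independence of the blocks shows that it satisfies the formula with conditional probability at most $e^{-(1-2\delta)K}$. This applies at the first time any block is informed about it. It also applies at the final time to an output about which no block is ever informed. The success probability is thus at most
\[
 1/v+e^{-(1-2\delta)K}+rM\,e^{-0.3\eps K}=O(1/v).
\]

\paragraph{Upper bound.}
Let $T$ be a set of $w$ variables, with $w$ and $\ell$ as in Section~\ref{sec:upper}. Set all other variables to true, and let all $2^w$ extensions be candidates. Store the clauses that have at most $\ell$ variables in $T$ and whose other literals are all false. A clause is stored with probability at most $2^\ell p$, which replaces Lemma~\ref{lem:space}. Two candidates at distance $dv$ both falsify a random clause with probability at most $p(1-d)^n$, so the proof of Lemma~\ref{lem:exists} applies. For a uniformly random clause falsified by a candidate, the number of variables in $T$ is hypergeometric with mean $\tau n$, so the proof of Lemma~\ref{lem:wide} applies as well. \qed

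\section{Conclusion}

For random hypergraphs, the memory needed to find a two-coloring is $e^{(1+o(1))\alpha}$, from polylogarithmic $\alpha$ up to the colorability threshold.

Our algorithm relies on the randomness of the input. For worst-case inputs on $n^2$ vertices, the largest number of hyperedges that can always be handled in polynomial space lies between order $\sqrt{n/\ln n}\,2^n$, by~\cite{RSV}, and $n\ln^5n\cdot2^n$, by Corollary~\ref{cor:worst}. We expect the upper end to be correct up to logarithmic factors.

We also expect that Theorem~\ref{thm:lower} holds as soon as $\alpha/\ln v\to\infty$, as its analogue for $n$-SAT does. The stronger hypothesis is used only to absorb the error in Lemma~\ref{lem:static}. Finally, our bounds lose factors polynomial in $v$, so they say nothing when $n$ is fixed and $v\to\infty$. A corresponding tradeoff in that regime would be interesting.

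{\small
\begin{thebibliography}{99}
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. FOCS, 2008.
\bibitem{AM} D. Achlioptas and C. Moore. Random $k$-SAT: two moments suffice to cross a sharp threshold. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{AMS} N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. System Sci.} 58, 1999.
\bibitem{ACK} S. Assadi, Y. Chen and S. Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. SODA, 2019.
\bibitem{Beck} J. Beck. On 3-chromatic hypergraphs. \emph{Discrete Math.} 24, 1978.
\bibitem{BH} G. Bresler and B. Huang. The algorithmic phase transition of random $k$-SAT for low degree polynomials. FOCS, 2021.
\bibitem{CK} D. Cherkashin and J. Kozik. A note on random greedy coloring of uniform hypergraphs. \emph{Random Structures Algorithms} 47, 2015.
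\bibitem{CO} A. Coja-Oghlan. A better algorithm for random $k$-SAT. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{CPSS} A. Czumaj, P. Peng, R. Shi and C. Sohler. Streaming hypergraph coloring via palette sparsification. arXiv:2608.19623.
\bibitem{E63} P. Erd\H{o}s. On a combinatorial problem. \emph{Nordisk Mat. Tidskr.} 11, 1963.
\bibitem{E64} P. Erd\H{o}s. On a combinatorial problem II. \emph{Acta Math. Acad. Sci. Hungar.} 15, 1964.
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.
\bibitem{FMW} Y. Fei, D. Minzer and S. Wang. A dichotomy theorem for multi-pass streaming CSPs. arXiv:2509.11399.
\bibitem{FW} A. Frieze and N. Wormald. Random $k$-SAT: a tight threshold for moderately growing $k$. \emph{Combinatorica} 25, 2005.
\bibitem{GS} D. Gamarnik and M. Sudan. Performance of sequential local algorithms for the random NAE-$K$-SAT problem. \emph{SIAM J. Comput.} 46, 2017.
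\bibitem{GGJL} M. G\"o\"os, T. Gur, S. Jain and J. Li. Quantum communication advantage in TFNP. arXiv:2411.03296.
\bibitem{RSV} J. Radhakrishnan, S. Shannigrahi and R. Venkat. Hypergraph two-coloring in the streaming model. arXiv:1512.04188.
\bibitem{RS} J. Radhakrishnan and A. Srinivasan. Improved bounds and algorithms for hypergraph 2-coloring. \emph{Random Structures Algorithms} 16, 2000.
\bibitem{RV} M. Rahman and B. Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45, 2017.
\bibitem{SV} A. Sharma and S. Velusamy. Characterizing streaming decidability of CSPs via non-redundancy. arXiv:2604.21922.
\bibitem{Vu} H. T. Vu. Revisiting maximum satisfiability and related problems in data streams. arXiv:2208.09160.
\bibitem{YZ} T. Yamakawa and M. Zhandry. Verifiable quantum advantage without structure. \emph{J. ACM} 71, 2024.
\end{thebibliography}
}

\end{document}
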